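\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}{\mathrm{av}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\curl}{curl}

\title[Residual Reflectance]{The Residual Reflectance of Antireflection
Coatings of Unlimited Thickness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article we determine how small the reflectance of a multilayer coating
can be made on a band of wavelengths. The refractive indices are confined to an
interval $[a,b]$ with $a>1$, while the thickness and the number of layers are
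unrestricted. Let $B$ be the ratio of the longest to the shortest wavelength.
We prove that the optimal worst-case reflectance is $R_0e^{-g}$, where $R_0$ is
the Fresnel reflectance for the index $a$ and $g$ is comparable to
$(1-a^2/b^2)/(B-1)$, uniformly in $b>a$ and $B>1$. The mean reflectance obeys
the same law up to a constant prefactor. A law of this type had been known only
as a fit to computed designs. The lower bound for the mean reflectance is also
proved for laterally structured coatings.
\end{abstract}

\maketitle

\section{Introduction}

The reflection of light at a surface can be reduced by a stack of thin
transparent layers. If all refractive indices between those of the ambient
medium and of the substrate are available, the reflectance can be made
arbitrarily small on any bounded band (see e.g.\ \cite{Young}). In practice the
indices, measured relative to the ambient medium, lie in an interval $[a,b]$
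with $a>1$. The reflection at the outer surface must then be cancelled by
interference with waves coming from deeper layers. A basic question of thin
film optics is how well this can be done on a whole band if the coating may be
as thick and as complicated as we please.

The known answers are empirical. Willey \cite{Willey:93,Willey:94} fitted
formulas to large collections of optimized designs and observed that additional
thickness makes up only partly for the lack of low indices. Dobrowolski et al.\
\cite{Dobrowolski} computed families of apparently optimal designs of
increasing thickness. Tikhonravov, Trubetskov, Amotchkina, and Dobrowolski
\cite{TTAD} inferred from such data that the mean reflectance tends to a
non-zero limit, the minimum residual reflectance. Amotchkina
\cite{Amotchkina:08} gave an empirical expression for this limit. In it the
ratio $B$ of the extreme wavelengths enters through a factor of the form
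$\exp(-\mathrm{const}/(B-1))$, with a constant depending on $b/a$. Analytic
properties of the reflection amplitude were studied in \cite{Amotchkina:07},
where finding the lower limit of the reflectance is named as a goal for further
work. As far as we know, neither the positivity of the limit nor its dependence
on $B$ and $b/a$ has been proved.

There is also a large literature on bounds derived from causality, going back
to Bode and Fano \cite{Fano}; for a survey see \cite{Miller:Monticone}. The
Bode--Fano bounds give no restriction for a purely resistive load such as a
transparent substrate. Rozanov's bound for absorbers \cite{Rozanov} and the
recent bound of Kats for mirrors \cite{Kats} become void as the thickness tends
to infinity.

Here we prove the law and find its dependence on the index contrast. Put
$R_0=(a-1)^2/(a+1)^2$ and $h=1-a^2/b^2$. We show that the infimum $\cR_{\max}$
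over all coatings of the largest reflectance in the band satisfies
\begin{equation*}
R_0\exp\Big(-\frac{Ch}{B-1}\Big)\leq\cR_{\max}\leq
R_0\exp\Big(-\frac{ch}{B-1}\Big)
\end{equation*}
for all $B>1$ and all $b>a$, with positive constants $c$ and $C$ depending on
$a$ only. For the mean reflectance the same bounds hold with a smaller
prefactor on the left. Thus on a band of small relative width $\delta$ the
residual reflectance is exponentially small in $h/\delta$, but no smaller. On a
very broad band the best coating improves on $R_0$ in the worst case only by an
amount of order $h/B$. We do not determine the optimal values of $c$ and $C$,
and so we make no statement about the numerical coefficients of the empirical
formulas.

The plan of the article is the following. Section \ref{sec2} contains the
definitions, the main theorem, and a comparison estimate based on the
composition rule for scattering matrices. In Section \ref{sec3} we derive those
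lower bounds which follow from function theory alone. They have the right order
as long as $B$ stays bounded. Broad bands require a different argument, which
is given in Section \ref{sec4}. In Section \ref{sec5} we construct coatings of
the optimal order from an explicit reflection amplitude. Section \ref{sec6}
treats Maxwell's equations for laterally structured coatings. A lemma on the
inverse problem, which rests on Krein's method \cite{Krein}, is proved in
Appendix A.

\section{Layered Media and Their Residual Reflectance}\label{sec2}

We fix $1<a<b$ and set
\begin{equation*}
r_0=\frac{a-1}{a+1},\qquad R_0=r_0^2,\qquad h=1-\frac{a^2}{b^2}.
\end{equation*}
The letters $c$ and $C$ denote positive constants which depend at most on $a$
and may change from line to line.

A \emph{profile} is a measurable function $n$ on $\R$ with $n(x)=1$ for $x<0$
and $a\leq n(x)\leq b$ for $x>0$, which equals a constant $n_\infty$ for large
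$x$. If it is piecewise constant with finitely many jumps, we call it a
\emph{coating} on the substrate $n_\infty$. We write $\eps=n^2$, and
$u=\eps-a^2\geq0$ on $(0,\infty)$. At normal incidence the electric field
satisfies
\begin{equation}\label{ode}
\varphi''=s^2\eps\varphi,
\end{equation}
where $s=ik$ corresponds to the ambient wavelength $2\pi/k$. We allow all
$s\neq0$ with $\Re s\geq0$. The flux $J=-\Re(\overline{\varphi}\varphi'/s)$ of
a solution obeys
\begin{equation}\label{flux}
-J'=(\Re s)\big(\eps|\varphi|^2+|\varphi'/s|^2\big)\geq 2a(\Re s)|J|,
\qquad x>0.
\end{equation}

Let $\varphi$ be the outgoing solution, equal to $e^{-sn_\infty x}$ for large
$x$. Its flux is positive for large $x$ and hence for all $x\geq0$. In
particular $\varphi$ has no zeros on $[0,\infty)$. The \emph{admittance} and
the \emph{reflection amplitude}
\begin{equation*}
Y(s)=-\frac{\varphi'(0)}{s\varphi(0)},\qquad r(s)=\frac{Y(s)-1}{Y(s)+1}
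\end{equation*}
are analytic, real for $s>0$, and satisfy $\Re Y>0$ and $|r|<1$. We denote by
$\psi$ the multiple of $\varphi$ which equals $e^{-sx}-re^{sx}$ for $x\leq0$.
Its flux at $x=0$ is $1-|r|^2$. For $u=0$ we have $Y=a$ and $r=r_0$.

For a coating $Y$ is bounded in the right half-plane. Indeed, putting a layer
of index $n_j$ and thickness $d_j$ in front of a medium multiplies
$(Y-n_j)/(Y+n_j)$ by $e^{-2sn_jd_j}$. By induction the values of $Y$ lie in a
compact subset of the open right half-plane.

\begin{definition}
For a band $[k_1,k_2]\subset(0,\infty)$ with $B=k_2/k_1>1$ let
\begin{equation*}
R_{\max}[r]=\operatorname*{ess\,sup}_{k_1\leq k\leq k_2}|r(ik)|^2,\qquad
R_{\av}[r]=\frac{k_1k_2}{k_2-k_1}\int_{k_1}^{k_2}|r(ik)|^2\frac{dk}{k^2}.
\end{equation*}
The \textbf{residual reflectances} $\cR_{\max}$ and $\cR_{\av}$ are the infima
of these quantities over all coatings on a given substrate $n_\infty\in[a,b]$.
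\end{definition}

Here $R_{\av}$ is the mean with respect to the wavelength. By scaling of $x$
the residual reflectances depend on the band only through $B$. Our main result
is

\begin{theorem}\label{main}
For every $a>1$ there are $c,C>0$ such that for all $b>a$, all $B>1$, and all
$n_\infty\in[a,b]$
\begin{gather}
R_0\exp\Big(-\frac{Ch}{B-1}\Big)\leq\cR_{\max}\leq
R_0\exp\Big(-\frac{ch}{B-1}\Big),\label{law.max}\\
c\exp\Big(-\frac{Ch}{B-1}\Big)\leq\cR_{\av}\leq\cR_{\max}.\label{law.av}
\end{gather}
\end{theorem}

The proof will be completed in Section \ref{sec5}. We begin with two lemmas.

Where $n$ is differentiable it is convenient to use the variable
$\tau=2\int_0^xn$ and the wave amplitudes $\alpha,\beta$ defined by
$\alpha+\beta=\sqrt{n}\,\varphi$ and $\alpha-\beta=-\varphi'/(s\sqrt n)$. Then
$J=|\alpha|^2-|\beta|^2$ and \eqref{ode} becomes
\begin{equation}\label{system}
\frac{d}{d\tau}\begin{pmatrix}\alpha\\ \beta\end{pmatrix}=
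\begin{pmatrix}-s/2&q\\ q&s/2\end{pmatrix}
\begin{pmatrix}\alpha\\ \beta\end{pmatrix},\qquad
q=\frac12\frac{d\log n}{d\tau}.
\end{equation}
The following reduction uses standard arguments. The sufficiency of two
materials is well known in coating design \cite{Tikhonravov}.

\begin{lemma}\label{reduction}
The reflection amplitude of any profile is a uniform limit on the band of
reflection amplitudes of coatings on any prescribed substrate in $[a,b]$, all
layers having index $a$ or $b$. In particular $\cR_{\max}$ and $\cR_{\av}$ do
not depend on the substrate.
\end{lemma}

\begin{proof}
Let the profile be constant for $x\geq L$. Behind $x=L$ we join it to the
prescribed substrate by a piece of $\tau$-length $T$ on which $q$ is constant,
so that $q=O(1/T)$. For $s=ik$ the square of the matrix in \eqref{system} is
$q^2-k^2/4$ times the identity. Hence the transfer matrix of this piece has
off-diagonal entries $O(1/T)$, uniformly on the band. The admittance at $x=L$,
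and therefore also $r$, changes by $O(1/T)$. On the bounded interval in front
of the substrate $\eps$ is a weak-$*$ limit of step functions with values $a^2$
and $b^2$. By the Volterra form of \eqref{ode} and the Arzel\`a--Ascoli theorem
the corresponding values $\varphi(0)$ and $\varphi'(0)$ converge uniformly on
the band.
\end{proof}

\begin{lemma}\label{compare}
Let $n$ and $\widetilde n$ be profiles with reflection amplitudes $r$ and
$\widetilde r$.

(i) If $n\geq\widetilde n$, then $r(s)\geq\widetilde r(s)$ for $s>0$.

(ii) If $n=\widetilde n$ on $(0,X)$, where $X\geq0$, then for $\Re s>0$
\begin{equation*}
|r(s)-\widetilde r(s)|\leq 8h\,\frac{|s|}{\Re s}\,e^{-2aX\Re s}.
\end{equation*}
\end{lemma}

\begin{proof}
Integrating the derivative of the Wronskian of $\psi$ and $\widetilde\psi$ we
obtain
\begin{equation}\label{wronski}
r-\widetilde r=\frac s2\int_0^\infty(\eps-\widetilde\eps)\,\psi\widetilde\psi\,dx.
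\end{equation}
For $s>0$ both solutions are positive on $[0,\infty)$, which gives (i).

By \eqref{flux} the flux of $\psi$ satisfies
$a^2(\Re s)\int_X^\infty|\psi|^2\leq J(X)\leq e^{-2aX\Re s}$, and the same holds
for $\widetilde\psi$. If $h\leq1/2$, then
$|\eps-\widetilde\eps|\leq b^2h\leq2a^2h$ and (ii) follows from
\eqref{wronski}.

For $h>1/2$ we cut the medium at $x=X$. Let $-r_1$ and $-r_2$ be the left and
right reflection coefficients of the slab $(0,X)$ embedded in the ambient
medium, and let $t$ be its transmission coefficient. Let $r_3$ be the
reflection amplitude of the part behind $X$. The composition rule for
scattering matrices, i.e.\ Redheffer's star product \cite{Redheffer} (see also
\cite[Section 4]{Kostrykin:Schrader}), gives
\begin{equation*}
r=r_1+\frac{t^2r_3}{1-r_2r_3}.
\end{equation*}
Applying \eqref{flux} to the wave incident on the slab from the right we get
$|t|^2\leq e^{-2aX\Re s}(1-|r_2|^2)$. Since $|r_3|\leq1$, it follows that
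$|r-r_1|\leq2e^{-2aX\Re s}$. The same bound with the same $r_1$ holds for
$\widetilde r$, and (ii) follows.
\end{proof}

\section{Lower Bounds from Analyticity}\label{sec3}

By Lemma \ref{compare} the reflection amplitude of every profile has the
properties
\begin{equation}\label{P}
|r(s)|\leq1,\quad |r(s)-r_0|\leq 8h\frac{|s|}{\Re s}\quad(\Re s>0),\qquad
r(s)\geq r_0\quad(s>0).
\end{equation}
They are invariant under scaling of $s$, and nothing else will be used in this
section. Recall that a non-zero analytic function with $|r|\leq1$ satisfies
\begin{equation}\label{poisson}
\log|r(s)|\leq\frac1\pi\int_I\frac{\Re s}{|s-ik|^2}\,\log|r(ik)|\,dk
\end{equation}
for any measurable $I\subset\R$. We will also need the following standard
estimate (cf.\ \cite[Theorem 3.1.11]{Hormander}). Let
$\Omega_\lambda=\{s:\ 0<\Re s\leq\lambda,\ |\Im s|\leq2\lambda\}$.

\begin{lemma}\label{average}
Let $F$ be bounded and analytic for $\Re s>0$ and let
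$|F(s)|\leq A(\lambda/\Re s)^l$ in $\Omega_\lambda$, where $l\geq1$ is an
integer. Then for every smooth $\zeta$ supported in $[-2,2]$
\begin{equation*}
\Big|\int\zeta(k/\lambda)F(ik)\,dk\Big|\leq C_lA\lambda\|\zeta\|_{C^{l+1}},
\end{equation*}
where $C_l$ depends on $l$ only.
\end{lemma}

\begin{proof}
We may take $\lambda=1$. Put
\begin{equation*}
S(\sigma)=\sum_{j=0}^l\frac{(-i\sigma)^j}{j!}\int\zeta^{(j)}(k)F(\sigma+ik)\,dk.
\end{equation*}
The Cauchy--Riemann equation and integration by parts give
\begin{equation*}
S'(\sigma)=\frac{i(-i\sigma)^l}{l!}\int\zeta^{(l+1)}(k)F(\sigma+ik)\,dk.
\end{equation*}
Thus $S(1)$ and $S'(\sigma)$, $0<\sigma\leq1$, obey the asserted bound, and so
does $S(0+)$.
\end{proof}

\begin{theorem}\label{analytic}
Let $r$ be analytic for $\Re s>0$ and satisfy \eqref{P}. Then for all $B>1$

(i) $R_{\max}[r]\geq R_0^{1/\omega}$, where
$\omega=\frac2\pi\arcsin\frac{B-1}{B+1}$,

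(ii) $R_{\av}[r]\geq c\exp(-Ch/(B-1))$,

(iii) $R_{\max}[r]\geq R_0\exp(-ChB/(B-1))$.
\end{theorem}

\begin{proof}
We take the band to be $[1,B]$ and write $\delta=B-1$ and
$\rho=R_{\max}[r]^{1/2}$. Since $r$ is real on the positive axis, $|r(ik)|$ is
even. Inequality \eqref{poisson} with $s=\sqrt B$ and
$I=\{1\leq|k|\leq B\}$ gives $r_0\leq\rho^\omega$, which is (i).

To prove (ii) let $\delta'=\min\{\delta,1\}$ and $I=[1,1+\delta']$. Let $\ell$
be the mean value of $-\log|r(ik)|$ over $I$. The weight in the definition of
$R_{\av}$ is at least $1/(4\delta')$ on $I$. By Jensen's inequality
$R_{\av}[r]\geq\frac14e^{-2\ell}$. Now put
\begin{equation*}
\sigma=\min\big\{1,\max\{\delta',32h/r_0\}\big\},
\end{equation*}
and choose $s=\sigma+i$ if $\sigma<1$ and $s=1$ if $\sigma=1$. In both cases
$|r(s)|\geq r_0/2$ by \eqref{P}, and $|s-ik|^2\leq5\sigma^2$ for $k\in I$.
Therefore \eqref{poisson} yields
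\begin{equation*}
\ell\leq\frac{5\pi\sigma}{\delta'}\log\frac2{r_0}\leq C\Big(1+\frac h\delta\Big),
\end{equation*}
which proves (ii).

For $\delta\leq h$ claim (iii) follows from (ii). Let $\delta>h$. Then
$\rho\geq c$ by (ii). We apply Lemma \ref{average} to
$F(s)=r(s+i+i\delta/2)-r_0$ with $\lambda=\delta/4$, $l=1$, $A=64hB/\delta$,
and a fixed $\zeta\geq0$ of integral one. It shows that a weighted mean of
$r(ik)$ over the band differs from $r_0$ by at most $ChB/\delta$. Hence
$r_0-\rho\leq ChB/\delta$, and (iii) follows from
$\log(r_0/\rho)\leq(r_0-\rho)/\rho$.
\end{proof}

\begin{example}
Let $a=1.38$, the index of magnesium fluoride, and let $B=10$. By (i) every
coating reflects more than $0.24\%$ somewhere in the band, whatever its
thickness and its highest index may be.
\end{example}

\section{The Lower Bound for Broad Bands}\label{sec4}

For large $B$ Theorem \ref{analytic} (i) only shows that a coating gains at
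most $O(B^{-1/2})$ over the value $R_0$. To obtain the true order we have to
make fuller use of the sign of $u$.

\begin{theorem}\label{broad}
There is an absolute constant $B_0\geq 4$ such that for $B\geq B_0$ every
coating satisfies $R_{\max}[r]^{1/2}\geq r_0-Ch/B$.
\end{theorem}

The proof tests $\Re Y(ik)-a$ against a non-negative weight for which the term
of first order in $u$ is non-negative. A coating of small reflectance turns out
to have so little high index material near its surface that the other terms
can be controlled.

\begin{proof}
We take the band to be $[\kappa,1]$ with $\kappa=1/B\leq1/4$. We may assume
that $\rho=R_{\max}[r]^{1/2}<r_0$. The function $\nu(k)=\Re Y(ik)-a$ is even and
bounded. Since $|Y|\leq(1+\rho)/(1-\rho)$ on the band,
\begin{equation}\label{negative}
\nu(k)\leq-2(r_0-\rho)<0,\qquad\kappa\leq|k|\leq1.
\end{equation}
We fix an even smooth function $\chi$ supported in $[-2,2]$ with
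$0\leq\chi\leq1$ and $\chi=1$ on $[-1,1]$. The argument has five steps.

1. First we bound smooth averages of $\nu$. For $\lambda\in[\kappa,1]$ the band
contains $[\lambda,2\lambda]$ or $[\lambda/2,\lambda]$. So \eqref{poisson} gives
$r(\lambda)\leq r_0^{1/5}$, i.e.\ $Y(\lambda)\leq C$. Since $\Re Y>0$, the
Schwarz lemma implies
\begin{equation}\label{schwarz}
|Y(s)|\leq Y(\lambda)\frac{|s+\lambda|^2}{\lambda\Re s},\qquad\lambda>0,\quad\Re s>0.
\end{equation}
Using this first with $\lambda=1$ and real $s\geq1$ we see that
$Y(\lambda)\leq C(1+\lambda)$ for all $\lambda\geq\kappa$. For any two profiles
\begin{equation}\label{Ydiff}
Y-\widetilde Y=\tfrac12(1+Y)(1+\widetilde Y)(r-\widetilde r).
\end{equation}
With $\widetilde Y=a$, relations \eqref{P}, \eqref{schwarz}, and \eqref{Ydiff}
give $|Y-a|\leq Ch(1+\lambda)(\lambda/\Re s)^2$ in $\Omega_\lambda$. By Lemma
\ref{average}, for real $\zeta$ supported in $[-2,2]$,
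\begin{equation}\label{nu.av}
\Big|\int\zeta(k/\lambda)\nu(k)\,dk\Big|\leq
Ch\lambda(1+\lambda)\|\zeta\|_{C^3},\qquad\lambda\geq\kappa.
\end{equation}

2. For $z=s^2$, $s>0$, Poisson's formula reads
\begin{equation*}
D(z):=\frac{Y(s)-a}{s}=\frac1\pi\int\frac{\nu(k)\,dk}{k^2+z},
\qquad\text{so that}\qquad
D''(z)=\frac2\pi\int\frac{\nu(k)\,dk}{(k^2+z)^3}.
\end{equation*}
Let $s_0=\kappa^{1/6}$. In the integral for $D''(s_0^2)$ we insert the partition
\begin{equation*}
1=\chi(k/\kappa)+\big[\chi(2k)-\chi(k/\kappa)\big]
+\sum_{j\geq0}\big[\chi(2^{-j}k)-\chi(2^{1-j}k)\big].
\end{equation*}
By \eqref{nu.av} with $\lambda=\kappa\leq s_0$ the first term contributes at
most $Ch\kappa s_0^{-6}=Ch$. The second term is non-negative and supported in
$\kappa\leq|k|\leq1$, so by \eqref{negative} its contribution is negative. By
\eqref{nu.av} with $\lambda=2^j$ the $j$-th term of the sum contributes at most
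$Ch2^{-4j}$. Hence
\begin{equation}\label{D.upper}
D''(s_0^2)\leq Ch.
\end{equation}

3. Next we convert \eqref{D.upper} into a bound for $u$. For $s>0$ let
$v=\varphi/\varphi(0)>0$. By \eqref{wronski} and \eqref{Ydiff}
\begin{equation*}
D(z)=\int_0^\infty u(x)\,v(x,z)\,e^{-ax\sqrt z}\,dx.
\end{equation*}
The derivatives $v_z$ and $v_{zz}$ vanish at $x=0$, decay exponentially, and
solve
\begin{equation*}
(-\partial_x^2+z\eps)v_z=-\eps v,\qquad(-\partial_x^2+z\eps)v_{zz}=-2\eps v_z.
\end{equation*}
By the maximum principle $v_z\leq0$ and $v_{zz}\geq0$. The first
$z$-derivative of $e^{-ax\sqrt z}$ is negative and the second is at least
$axe^{-asx}/(4s^3)$. Leibniz' rule therefore gives
\begin{equation*}
D''(s^2)\geq\frac a{4s^3}\int_0^\infty x\,u\,v\,e^{-asx}\,dx.
\end{equation*}
As $v$ is convex in $x$, we have $v\geq1-sY(s)x$. Put $X=(2s_0Y(s_0))^{-1}$
and recall that $a\leq Y(s_0)\leq C$. For $s=s_0$ and $x\leq X$ we have
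$v\geq1/2$ and $asx\leq1/2$. Thus
\begin{equation}\label{moment}
m:=\int_0^Xx\,u(x)\,dx\leq Ch\kappa^{1/2},\qquad X^{-6}\leq C\kappa.
\end{equation}

4. Let $\widetilde n$ be the coating which equals $n$ on $(0,X)$ and $a$ behind
$X$, and let $\widetilde\nu(k)=\Re\widetilde Y(ik)-a$. For $0<|k|\leq1$ we
write its outgoing solution as $e^{-iakx}f(x)$. Then
\begin{equation*}
f(x)=1-\frac ka\int_x^X\sin\big(ak(y-x)\big)e^{-iak(y-x)}u(y)f(y)\,dy,
\qquad0\leq x\leq X.
\end{equation*}
The kernel of this Volterra equation is bounded by $yu(y)$. The $j$-th term of
the iteration series is therefore bounded by $m^j/j!$, and $m\leq C$. It follows
that
\begin{equation*}
|f(0)|^2\leq1-\frac ka\int_0^X\sin(2aky)u(y)\,dy+Cm^2.
\end{equation*}
Conservation of the flux gives
$\Re\widetilde Y(ik)=a|f(0)|^{-2}\geq a(2-|f(0)|^2)$. With \eqref{moment} we
obtain
\begin{equation}\label{born}
\widetilde\nu(k)\geq\int_0^Xk\sin(2aky)u(y)\,dy-Ch\kappa,\qquad0<|k|\leq1.
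\end{equation}

Now we fix a smooth even function $\chi_0\not\equiv0$, supported in
$[-1/2,1/2]$ and non-increasing on $[0,\infty)$. The convolution
$M=\chi_0*\chi_0$ is again even and non-increasing on $[0,\infty)$. Hence
$\mu(k)=-M'(k)/k$ is smooth, non-negative, and supported in $[-1,1]$. For
$y\geq0$
\begin{equation*}
\int\mu(k)\,k\sin(ky)\,dk=y\Big(\int\chi_0(k)\cos(ky)\,dk\Big)^2\geq0.
\end{equation*}
Since $u\geq0$, it follows from \eqref{born} that
$\int\mu\widetilde\nu\geq-Ch\kappa$.

5. Finally we remove the truncation. By Lemma \ref{compare} (i) we have
$\widetilde Y(1)\leq Y(1)\leq C$. From \eqref{Ydiff}, Lemma \ref{compare} (ii),
and \eqref{schwarz} for both $Y$ and $\widetilde Y$ we get in $\Omega_1$
\begin{equation*}
|Y-\widetilde Y|\leq Ch(\Re s)^{-3}e^{-2aX\Re s}\leq ChX^{-6}(\Re s)^{-9}.
\end{equation*}
Lemma \ref{average} and \eqref{moment} give
$|\int\mu(\nu-\widetilde\nu)|\leq Ch\kappa$, and so $\int\mu\nu\geq-Ch\kappa$.
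On the other hand, by \eqref{nu.av} with $\lambda=\kappa$ and by
\eqref{negative},
\begin{equation*}
\int\mu\nu\,dk\leq Ch\kappa-2(r_0-\rho)\int\mu(k)\big(1-\chi(k/\kappa)\big)dk.
\end{equation*}
If $\kappa$ is below an absolute constant, the last integral exceeds
$\frac12\int\mu$. Hence $r_0-\rho\leq Ch\kappa$.
\end{proof}

\section{Construction of Coatings of Optimal Order}\label{sec5}

We will prescribe the reflection amplitude and recover the medium from it. The
difficulty is to keep its index in $[a,b]$. On a narrow band the amplitude is
far from $r_0$, so we need an estimate for the index which does not require
uniform smallness of the data. For functions on $\R$ we put
\begin{equation*}
\|p\|_*=\|p\|_{L^1(\R)}+\|p\|_{L^2(\R)}+\|p\|_{C^1[-1,1]}.
\end{equation*}
Note that the definition of the admittance makes sense for any positive
continuous index on $[0,\infty)$ which is eventually constant.

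\begin{lemma}\label{synthesis}
Let $Z$ be analytic on the closed right half-plane including the point
$\infty$, real for $s>0$, with $Z(\infty)=a$. Suppose that
$w(k)=\Re Z(ik)/a\geq w_0>0$ on $\R$, and put
\begin{equation*}
p=w-1,\qquad H(y)=\frac1{2\pi}\int p(k)e^{iky}\,dk.
\end{equation*}
Then there is a positive $C^1$ function $n(\tau)$, $\tau\geq0$, with the
following properties.

(i) The admittance of the medium with index $n(\min\{\tau,T\})$, where
$d\tau=2n\,dx$, converges to $Z$ as $T\to\infty$, uniformly on the imaginary
axis.

(ii) For all $\tau\geq0$
\begin{equation*}
\Big|w(0)\Big(1-\sqrt{a/n(\tau)}\Big)-\int_0^\tau H(y)\,dy\Big|
\leq\frac C{w_0}\|p\|_*^2\min\{\tau,1\}.
\end{equation*}
\end{lemma}

The proof is given in Appendix A.

\begin{theorem}\label{upper}
For all $b>a$ and $B>1$ we have $\cR_{\max}\leq R_0\exp(-ch/(B-1))$.
\end{theorem}

\begin{proof}
We take the band to be $[2,2B]$. Let $c_0\in(0,1)$ be a small constant, to be
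chosen in terms of $a$. The constants $c$ and $C$ in steps 1 -- 3 do not depend
on it. We set
\begin{equation*}
\theta=c_0h,\qquad d=c_0\theta,\qquad\gamma=2(B-1),\qquad N=d/\gamma,
\end{equation*}
and define
\begin{equation}\label{target}
r_*=r_0\,e^{\theta\Phi}G,\qquad\Phi(s)=\frac{s+3}{(s+1)^2},\qquad
G=(1+W)^{-N},\qquad W(s)=\frac{\gamma s}{s^2+\gamma s+4B}.
\end{equation}
The factor $G$ suppresses the reflection on the band. The factor
$e^{\theta\Phi}$ will keep the index above $a$.

1. On the closed right half-plane $\Re W\geq0$, so the principal branch $G$ is
analytic there, also at $\infty$, and $|G|\leq1$. Moreover
$|\Phi|\leq3/|s+1|$. For small $c_0$ we thus have $|r_*|\leq(1+r_0)/2$, and
$Z=(1+r_*)/(1-r_*)$ satisfies the hypotheses of Lemma \ref{synthesis} with
$w_0\geq c$.

On the band $\Re\Phi(ik)=(3-k^2)/(1+k^2)^2<0$. Furthermore $1/W(ik)=1+iy$ with
$y=(k^2-4B)/(\gamma k)\in[-1,1]$, so that $|1+W|^2=(4+y^2)/(1+y^2)\geq5/2$.
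Hence
\begin{equation}\label{gain}
R_{\max}[r_*]\leq R_0\,(2/5)^N,\qquad N=\frac{c_0^2h}{2(B-1)}.
\end{equation}

2. We estimate $p$. Since $s(1-G(s))\to N\gamma=d$ as $s\to+\infty$, Poisson's
formula gives $\int(1-\Re G(ik))\,dk=\pi d$. From $|G|\leq1$ we get
$|1-G|^2\leq2(1-\Re G)$. For $|k|\leq1$ we have
$|W'(ik)|\leq\gamma(4B+1)/(4B-1)^2\leq\gamma$. As $G(0)=1$, it follows that
$|G'(ik)|\leq d$ and $|1-G(ik)|\leq d$ for these $k$.

With $F=e^{\theta\Phi}G-1$ and $\Lambda=2r_0/(1-r_0^2)$ we have the identities
\begin{gather*}
\frac Za-1=\Lambda F+\frac{\Lambda r_0F^2}{1-r_*},\\
F=\theta\Phi+(G-1)+(e^{\theta\Phi}-1-\theta\Phi)+(e^{\theta\Phi}-1)(G-1).
\end{gather*}
Therefore $p(k)=\Lambda\theta\Re\Phi(ik)+p_1(k)$, where
\begin{equation*}
|p_1(k)|\leq C\big(1-\Re G(ik)\big)+\frac{C\theta^2}{1+k^2},\qquad
\|p_1\|_{L^1(\R)}+\|p_1\|_{C^1[-1,1]}\leq C(d+\theta^2).
\end{equation*}
Since $|p_1|\leq C$, also $\|p_1\|_{L^2}^2\leq C(d+\theta^2)$. Note that
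$d+\theta^2\leq2c_0\theta$. Altogether $\|p\|_*^2\leq Cc_0\theta$.

3. We show that the function $n$ of Lemma \ref{synthesis} takes values in
$[a,b]$. The function $\Re\Phi(ik)$ is the Fourier transform of
$\frac12(1+2|y|)e^{-|y|}$. Thus
\begin{equation*}
\int_0^\tau H\,dy=\frac{\Lambda\theta}2\int_0^\tau(1+2y)e^{-y}\,dy+
\frac1{2\pi}\int p_1(k)\frac{\sin k\tau}k\,dk.
\end{equation*}
The first integral on the right lies between $\min\{\tau,1\}$ and $3$. The
second is bounded in modulus by $Cc_0\theta\min\{\tau,1\}$. For $\tau\leq1$
this follows from the $L^1$ bound. For $\tau>1$ we use the $L^1$ bound on
$|k|>1$, while on $[-1,1]$ we use the $C^1$ bound and the boundedness of
$\int_{-1}^1k^{-1}\sin k\tau\,dk$. Now Lemma \ref{synthesis} (ii) gives
\begin{equation*}
\Big(\frac\Lambda2-Cc_0\Big)\theta\min\{\tau,1\}\leq
w(0)\Big(1-\sqrt{a/n(\tau)}\Big)\leq Cc_0h.
\end{equation*}
Since $w(0)\geq c$, we can fix $c_0$ so small that
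$0\leq1-\sqrt{a/n}\leq h/4$. Then $n\geq a$ and
$a^2/n^2\geq(1-h/4)^4\geq1-h=a^2/b^2$.

The truncated media of Lemma \ref{synthesis} (i) are therefore profiles, and
their reflection amplitudes tend to $r_*$ uniformly. By Lemma \ref{reduction}
we have $\cR_{\max}\leq R_{\max}[r_*]$, and the claim follows from
\eqref{gain}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The upper bound in \eqref{law.max} is Theorem \ref{upper}, and \eqref{law.av}
follows from Theorem \ref{analytic} (ii). For $B\leq B_0$ the lower bound in
\eqref{law.max} is Theorem \ref{analytic} (iii). For $B>B_0$ and any coating
the number $\rho=R_{\max}[r]^{1/2}$ is at least $c$ by Theorem \ref{analytic}
(i). So Theorem \ref{broad} gives
$\log(r_0/\rho)\leq(r_0-\rho)/\rho\leq Ch/(B-1)$.
\end{proof}

\section{Laterally Structured Coatings}\label{sec6}

One may hope to do better with gratings or photonic crystals made of the same
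materials. We show that the law \eqref{law.av} remains in force for them.

Let $\T$ be a flat two-dimensional torus with normalized area measure. Let
$\eps$ be a measurable function on $\R\times\T$ with $\eps=1$ for $x<0$ and
$a^2\leq\eps\leq b^2$ for $x>0$. Thus the surface is flat and there are no
voids, but the structure is otherwise arbitrary. We fix a constant real unit
vector $e$ tangent to $\T$. For a vector field $V$ let $\langle V\rangle(x)$ be
the mean of $e\cdot V$ over $\{x\}\times\T$. If $V$ belongs to the space
$H(\curl)$ of square integrable fields with square integrable curl, then
$\langle V\rangle\in H^1(\R)$, because $\langle V\rangle'$ is the mean of a
component of $\curl V$. By the Lax--Milgram lemma, for $\Re s>0$ there is a
unique $E\in H(\curl)$, analytic in $s$, such that
\begin{equation}\label{maxwell}
\mathfrak b_\eps(E,V):=\int\big(s^{-1}\curl E\cdot\curl V+s\eps E\cdot V\big)
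=2\langle V\rangle(0)
\end{equation}
for all $V\in H(\curl)$. We define $r(s)=1-\langle E\rangle(0)$.

Subtracting $2e\sinh(sx)$ from $E$ in $x<0$ gives the solution of Maxwell's
equations for the normally incident wave $e\exp(-sx)$. So $-r$ is the amplitude
of the specularly reflected wave with the same polarization. Its boundary
values $r(ik)$ exist almost everywhere. Other reflected waves can only add to
the reflectance $|r(ik)|^2$.

\begin{theorem}
For every such structure the bounds (i) -- (iii) of Theorem \ref{analytic}
hold, with constants independent of $\T$ and of the structure.
\end{theorem}

\begin{proof}
It suffices to verify \eqref{P}. Test fields of the form $v(x)e$ show that
$\langle E\rangle=(1-r)\exp(sx)$ for $x<0$. We put $V=\overline E$ in
\eqref{maxwell} and take real parts. By the Schwarz inequality on $\T$ the
half-space $x<0$ contributes at least $|1-r|^2$ to the left side. Hence
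\begin{equation}\label{energy}
a^2(\Re s)\int_{x>0}|E|^2\leq2\Re(1-r)-|1-r|^2=1-|r|^2,
\end{equation}
and in particular $|r|\leq1$. Let $E_0$ be the solution for $\eps=a^2$ in
$x>0$, for which $r=r_0$. Testing each of the two equations with the solution
of the other we find
\begin{equation*}
r-r_0=\frac s2\int_{x>0}(\eps-a^2)\,E\cdot E_0.
\end{equation*}
Together with \eqref{energy} this gives the second inequality in \eqref{P} for
$h\leq1/2$. For $h>1/2$ it is trivial. Finally, for $s>0$ the number $2(1-r)$
is the maximum of $4\langle V\rangle(0)-\mathfrak b_\eps(V,V)$ over real $V$.
It is non-increasing in $\eps$, and thus $r(s)\geq r_0$.
\end{proof}

Layered coatings are a special case of these structures, so Theorem
\ref{upper} shows that the exponent in the bound for the mean reflectance is
again of the optimal order.

\section*{Appendix A}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

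In this appendix we prove Lemma \ref{synthesis}. The construction is that of
Krein \cite{Krein} (see \cite{Denisov} for a detailed account), and the
convergence argument is of the kind introduced by Baxter \cite{Baxter}.

The function $p(k)=(Z(ik)+Z(-ik))/(2a)-1$ is even, analytic in a strip around
$\R$, and $O(|k|^{-2})$ there. The same is true of $\log w$. Hence $H$ and the
inverse Fourier transform $L$ of $\log w$ are real, even, continuous, and
exponentially decaying. The operator
\begin{equation*}
(K_\tau f)(y)=f(y)+\int_0^\tau H(y-y')f(y')\,dy'
\end{equation*}
on $L^2(0,\tau)$ is self-adjoint, satisfies $K_\tau\geq w_0$, and commutes with
the reflection $y\mapsto\tau-y$. Let $g_\tau=K_\tau^{-1}H$ and
$q(\tau)=g_\tau(\tau)$. Since $H$ is continuous, $g_\tau(y)$ is continuous in
both variables and continuously differentiable in $\tau$. Differentiating
$K_\tau g_\tau=H$ we get $\partial_\tau g_\tau(y)=-q(\tau)g_\tau(\tau-y)$.
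Therefore the functions
\begin{equation*}
Q(\tau,s)=1-\int_0^\tau g_\tau(y)e^{-sy}\,dy,\qquad
P(\tau,s)=e^{-s\tau}Q(\tau,-s)
\end{equation*}
satisfy $\partial_\tau Q=-qP$ and $\partial_\tau P=-sP-qQ$. We define
\begin{equation}\label{n.def}
n(\tau)=a\exp\Big(2\int_0^\tau q\Big)=a\,Q(\tau,0)^{-2}.
\end{equation}
Then $e^{s\tau/2}(P,-Q)$ is the solution of \eqref{system} with initial value
$(1,-1)$.

We first prove (i). Let $Y_T$ be the admittance of the medium truncated at
$\tau=T$. Its outgoing solution can be normalized by $(\alpha,\beta)(T)=(1,0)$.
The determinant of two solutions of \eqref{system} is constant, and so
$\sqrt a\,\varphi(0)=\alpha(0)+\beta(0)=e^{sT/2}Q(T,s)$. For $s=ik$ the flux
equals one, whence
\begin{equation}\label{ReY}
\Re Y_T(ik)=a\,|Q(T,ik)|^{-2}.
\end{equation}
Let $\Pi(s)=\exp(-\int_0^\infty L(y)e^{-sy}dy)$, so that $w(k)|\Pi(ik)|^2=1$.
Expanding the exponential we see that $\Pi(s)=1-\int_0^\infty g(y)e^{-sy}dy$
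with an exponentially decaying $g$, and that $1/\Pi$ has the same form. The
identity $w(k)\Pi(ik)=1/\Pi(-ik)$ then shows that
\begin{equation*}
g(y)+\int_0^\infty H(y-y')g(y')\,dy'=H(y),\qquad y>0.
\end{equation*}
Thus $K_T(g_T-g)=\int_T^\infty H(\cdot-y')g(y')\,dy'$ on $(0,T)$, and
$\|g_T-g\|_{L^2(0,T)}$ decays exponentially in $T$. Consequently
$Q(T,ik)\to\Pi(ik)$ uniformly, and
$q(T)=H(T)-\int_0^TH(T-y)g_T(y)\,dy$ decays exponentially.

By \eqref{system} the quotient $\Gamma=-\beta/\alpha$ for the outgoing solution
satisfies
\begin{equation*}
\partial_\tau\Gamma=s\Gamma-q(1-\Gamma^2),\qquad\Gamma(T)=0,\qquad
Y_T=a\,\frac{1+\Gamma(0)}{1-\Gamma(0)}.
\end{equation*}
For $\Re s\geq0$ we have $\partial_\tau|\Gamma|\geq-|q|(1-|\Gamma|^2)$ almost
everywhere, and so $|\Gamma|\leq\tanh\|q\|_{L^1}<1$. Gronwall's inequality,
applied to
\begin{equation*}
\Gamma(\tau)=\int_\tau^Te^{-s(y-\tau)}q(y)\big(1-\Gamma(y)^2\big)\,dy,
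\end{equation*}
shows that $\Gamma(0)$ converges as $T\to\infty$, uniformly for $\Re s\geq0$.
Hence $Y_T$ converges uniformly to a bounded analytic function. By \eqref{ReY}
its real part on the imaginary axis is $aw=\Re Z$. Both this limit and $Z$ are
real for $s>0$, so they coincide.

We turn to (ii). Let $\mathbf 1$ be the indicator function of $(0,\tau)$ and
put $\xi=K_\tau\mathbf 1-w(0)\mathbf 1$. By \eqref{n.def} we have
$(g_\tau,\mathbf 1)=1-\sqrt{a/n(\tau)}$, and therefore
\begin{equation}\label{identity}
\int_0^\tau H\,dy=(g_\tau,K_\tau\mathbf 1)
=w(0)\Big(1-\sqrt{a/n(\tau)}\Big)+(g_\tau,\xi).
\end{equation}
The bound $|H|\leq\|p\|_{L^1}$ and Plancherel's theorem give
\begin{equation*}
\|g_\tau\|_{L^2(0,\tau)}\leq w_0^{-1}\|H\|_{L^2(0,\tau)}\leq
w_0^{-1}\|p\|_*\min\{\sqrt\tau,1\}.
\end{equation*}
On $(0,\tau)$ we have $\xi=H*\mathbf 1-p(0)\mathbf 1$. For $\tau\leq1$ this is
bounded pointwise by $\|p\|_*$. For arbitrary $\tau$ the Fourier transform of
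$H*\mathbf 1-p(0)\mathbf 1$ is bounded by $2|p(k)-p(0)|/|k|$, a function of
$L^2$ norm at most $C\|p\|_*$. Thus
$\|\xi\|_{L^2(0,\tau)}\leq C\|p\|_*\min\{\sqrt\tau,1\}$, and (ii) follows from
\eqref{identity}. \qed

\end{document}
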